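\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\dot{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\uL}{\underline{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Global solutions of critical regularity\\ for radial nonlinear elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial 3-D elastic waves with an arbitrary isotropic stored energy satisfying the null condition. We prove global existence for small data in $H^s\times H^{s-1}$, $s>5/2$, with no weight. A scale-invariant smallness condition suffices if and only if the null condition also holds at all nearby dilations. In that case, which includes the equation with quadratic nonlinearity, the problem is globally well-posed for data that are small in $\dot H^{5/2}\times\dot H^{3/2}$ and in the sup norm which governs the strain of the free solution. For the quadratic equation we show that neither of these two conditions can be dropped.\\
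\emph{keywords}: Elastic waves; null condition; critical regularity; radial symmetry.
\end{abstract}

\section{Introduction}

The displacement $u=u(t,x)$ of a homogeneous, isotropic, hyperelastic body filling $\R^3$ obeys the quasilinear hyperbolic system
\begin{align}\label{elastic}
\partial_t^2u=\nabla\cdot\big(DW(\nabla u)\big),
\end{align}
where $W$ is the stored energy function. The classical local theory \cite{HKM} applies to data in $H^s\times H^{s-1}$ with $s>7/2$, one derivative above the scaling exponent $5/2$. John proved that small radial solutions can blow up \cite{John84}, although small solutions exist almost globally \cite{John88,KS}. Agemi \cite{Agemi} and Sideris \cite{Sideris} obtained global existence for small, smooth and decaying data under a null condition; see also Zha and Peng \cite{ZP}. At low regularity and without radial symmetry, shock formation leads to ill-posedness, as shown by An, Chen and Yin \cite{ACY}.

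It has been known since Klainerman and Machedon \cite{KM} that radial solutions of nonlinear wave equations require fewer derivatives. For quasilinear equations with a speed depending on the unknown, see Zhou and Lei \cite{ZL}, Hidano, Wang and Yokoyama \cite{HWY}, and Wang \cite{Wang}, who reached every exponent above scaling. For elastic waves, Hidano and Zha proved almost global existence for small radial data in $H^3\times H^2$ \cite{HZ1}. In \cite{HZ2} they truncated $W$ at cubic order, imposed the null condition, and proved global existence for small radial data in $H^3\times H^2$ with the weight $\langle x\rangle$. Related results for null-form wave equations are due to Zha and Hidano \cite{ZH}, Hidano and Yokoyama \cite{HY} and, for unweighted data with $s>7/2$ and angular regularity, Zhang and Zhou \cite{ZZ}. Scale-invariant results in spherical symmetry were obtained for semilinear systems by Yin and Zhou \cite{YZ}. For the Einstein--scalar field system they are due to Christodoulou \cite{Chr} and to Shen and Wan \cite{SW}, whose $\dot H^{1/2}$ threshold is analogous to the one found below.

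In this paper we remove the weight and the truncation from the theorem of \cite{HZ2}, and we lower the regularity to any $s>5/2$. We then determine the materials for which the endpoint $s=5/2$ can be reached. The material of \cite{HZ2} is one of them.

The proof uses characteristics in place of vector fields. The radial solution is encoded in one function on the line, which the linear flow simply translates. We construct a nonlinear correction of this function whose derivative along characteristics is quadratic in two quantities that behave like Littlewood--Paley pieces at frequency $1/|x|$. Square summability over scales is then enough, and this is why we reach a critical Sobolev space and not only a Besov space with summation index $1$. The elimination of transversal waves in this construction goes back to Lax \cite{Lax} and John \cite{John74}.

The paper is organized as follows. The rest of this section fixes notation, reduces the equations of motion and states the results. Section 2 contains the averaging formulas, the normal form and a transport estimate. The existence theorems are proved in Section 3, and their sharpness in Section 4.

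\subsection{Notation}
We write $\partial=(\partial_t,\nabla)$, $\omega=x/|x|$ and $u[t]=(u(t),\partial_tu(t))$. A vector field is radial if it has the form $\phi(|x|)\omega$. All data and solutions are radial. By \emph{test data} we mean radial pairs $\bu=(u_0,u_1)$ of class $C_0^\infty$. We use the norms
\begin{gather*}
\|\bu\|_{\dot\cH^s}=\|(\nabla u_0,u_1)\|_{\dot H^{s-1}},\qquad
\|\bu\|_{\cH^s}=\|(\nabla u_0,u_1)\|_{H^{s-1}},\qquad
\|\bu\|_{\cB_q}=\|(\nabla u_0,u_1)\|_{\dot B^{3/2}_{2,q}},\\
\|\bu\|_{\cL}=\|(\nabla u_0,u_1)\|_{L^\infty}+\big\||x|\nabla(\nabla u_0,u_1)\big\|_{L^\infty},\qquad
\|\bu\|_{\cD}=\|\bu\|_{\dot\cH^{5/2}}+\|\bu\|_{\cL}.
\end{gather*}
The spaces $\cH^s$ and $\cD$ are the corresponding completions of the test data. The norms of $\dot\cH^{5/2}$, $\cB_q$ and $\cL$ are invariant under the scaling $u\mapsto\mu u(t/\mu,x/\mu)$ of \eqref{elastic}. Lemma \ref{average} below gives
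\begin{align}\label{embed}
\|\bu\|_{\cD}\lesssim\|\bu\|_{\cB_1}\lesssim\|\bu\|_{\cH^s},\qquad s>5/2,
\end{align}
so the factor $|x|$ in the norm of $\cL$ imposes no decay on $\cH^s$ data.

\subsection{The equations of motion}
We assume that $W$ is smooth near the zero matrix, that $W(OYO^{T})=W(Y)$ for all orthogonal $O$, and that
\begin{align}\label{W}
W(Y)=\frac{c_2^2}{2}|Y|^2+\frac{1-c_2^2}{2}(\tr Y)^2+O(|Y|^3),\qquad 0<c_2<1.
\end{align}
This is the usual form of the stored energy after null Lagrangians are removed and the pressure wave speed is normalized to $1$. The function $w(\lambda_1,\lambda_2,\lambda_3)=W(\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3))$ is symmetric. Denoting its derivatives by subscripts, we set
\begin{align*}
\gamma(\lambda)=w_{111}(\lambda,\lambda,\lambda).
\end{align*}
The null condition of Agemi and Sideris is
\begin{align}\label{null}
\gamma(0)=0.
\end{align}
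Likewise, $\gamma(\lambda)=0$ is the null condition at the dilated state $u=\lambda x$. We shall also consider the stronger hypothesis
\begin{align}\label{strong}
\gamma(\lambda)=0\quad\text{for all }\lambda\text{ near }0.
\end{align}

Let $u=\phi(t,|x|)\omega$. We extend $\phi$ as an odd function, so that from now on the radial variable $r$ ranges over $\R$, and we write $\bar f(t,r)=f(t,-r)$. Put
\begin{gather*}
b=\phi/r,\qquad p=r\partial_rb,\qquad v=\partial_t\phi,\qquad \theta=\nabla\cdot u=3b+p,\\
A=r\partial_t\theta,\qquad B=r\partial_r\theta,\qquad Z=(b,p,v),\qquad V=(p,v).
\end{gather*}
The functions $v,A$ are odd and $b,p,\theta,B$ are even. Since $\nabla u=b\,\mathrm{Id}+p\,\omega\otimes\omega$, equation \eqref{elastic} becomes $\partial_tv=\partial_rw_1+2(w_1-w_2)/r$, where the derivatives of $w$ are taken at $(b+p,b,b)$. Define
\begin{align*}
c(b,p)=\sqrt{w_{11}},\qquad N(b,p)=2(w_1-w_2)-2p(w_{11}-w_{12}).
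\end{align*}
Then $c(0,0)=1$ and $2cc_p=\gamma(b)$ at $p=0$. Moreover $N(b,0)=0$ and $N_p=-2p(w_{111}-w_{112})$, so $N=O(p^2)$. The equation and the definitions give
\begin{align}\label{system}
r\partial_tZ=(v,\,A-3v,\,c^2B+N),\qquad r\partial_rZ=(p,\,B-3p,\,A-2v).
\end{align}

We call $W$ a \emph{cubic energy} if it is a polynomial of degree three. This is the setting of \cite{HZ2}, in whose notation $\gamma\equiv6d_1$. For a cubic energy, \eqref{null} therefore implies \eqref{strong}, and with $\kappa=2w_{112}(0)$ we then have
\begin{align}\label{cubic}
c^2=1+\kappa b,\qquad N=\frac\kappa2p^2,\qquad
b_{tt}=(1+\kappa b)\Big(b_{rr}+\frac4rb_r\Big)+\frac\kappa2b_r^2 .
\end{align}
The last equation is the five-dimensional radial form of the variational wave equation of \cite{GHZ}. It is linear if $\kappa=0$.

\subsection{Global existence theorems}
Our first result holds for every material satisfying the null condition.

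\begin{thm}\label{thm1}
Assume \eqref{null} and let $5/2<s\leq3$. There is $\eps_0>0$ such that, if $\bu\in\cH^s$ satisfies
\begin{align}\label{small}
\|\bu\|_{\cD}\leq\eps,\qquad\|\bu\|_{\cH^s}\leq M,\qquad\eps^2\log(2+M/\eps)\leq\eps_0^2,
\end{align}
then \eqref{elastic} has a unique radial solution with $u[0]=\bu$ and $u[\cdot]\in C(\R;\cH^s)$. It satisfies
\begin{align}\label{bounds}
\sup_t\|u[t]\|_{\cD}\leq C\|\bu\|_{\cD},\qquad\sup_t\|u[t]\|_{\cH^s}\leq C(M+M^2),
\end{align}
and it is smooth if $\bu$ is test data. If \eqref{strong} holds, the last condition in \eqref{small} can be replaced by $\eps\leq\eps_0$, with $M$ arbitrary.
\end{thm}

By \eqref{embed}, the theorem applies to all small data in $\cH^s$. Under \eqref{strong} we also obtain the endpoint.

\begin{thm}\label{thm2}
Assume \eqref{strong}. There is $\eps_0>0$ such that test data with $\|\bu\|_{\cD}<\eps_0$ have global smooth solutions, and the solution map has a unique continuous extension to the ball $\{\bu\in\cD:\|\bu\|_\cD<\eps_0\}$. Here convergence of solutions means locally uniform convergence of $\partial u$ and $|x|\nabla\partial u$ on $\R^{1+3}$. For every $\bu$ in this ball, $u$ is a global solution of \eqref{elastic} which is $C^1$ everywhere and $C^2$ for $x\neq0$, and
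\begin{align*}
\sup_t\|u[t]\|_{\cD}\leq C\|\bu\|_{\cD}.
\end{align*}
\end{thm}

The next theorem shows that these results are sharp.

\begin{thm}\label{thm3}
{\rm(i)} Suppose that \eqref{strong} fails. For every $\delta>0$ there are test data with $\|\bu\|_{\dot\cH^1}+\|\bu\|_{\cB_1}\leq\delta$ for which no smooth solution exists on $[0,\delta]$.

{\rm(ii)} Let $W$ be a cubic energy satisfying \eqref{null}, with $\kappa\neq0$. For every $\delta>0$ there are test data with $\|\bu\|_{\cH^{5/2}}\leq\delta$ for which no smooth solution exists on any interval $[0,T]$.

{\rm(iii)} Let $W$ be as in {\rm(ii)}. There are $\eps_*,C>0$ such that for every small $\delta>0$ there are test data with
\begin{align*}
\|\bu\|_{\cL}\leq C\delta,\qquad\|\bu\|_{\cB_q}\leq C\delta^{1-2/q}\quad(2\leq q\leq\infty),
\end{align*}
for which no smooth solution on $[0,\delta]$ satisfies $\sup_t\|u[t]\|_{\cL}\leq\eps_*$.
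\end{thm}

\begin{rem}
By {\rm(i)} and \eqref{embed}, hypothesis \eqref{strong} is necessary and sufficient for the conclusion of Theorem \ref{thm2}. By {\rm(i)} and {\rm(ii)}, smallness in $\cH^{5/2}$ does not give existence for these materials. By {\rm(iii)}, the norm of $\dot\cH^{5/2}=\cB_2$ in Theorem \ref{thm2} cannot be replaced by that of $\cB_q$ with $q>2$, and it must be small, not merely bounded.
\end{rem}

\begin{rem}
The quartic terms of $W$ matter at the endpoint. Add $|Y-\frac13(\tr Y)\mathrm{Id}|^4$ to a cubic energy satisfying \eqref{null}, and \eqref{strong} still holds. Add $(\tr Y)^4$ instead, and $\gamma(\lambda)=72\lambda$.
\end{rem}

\begin{rem}
For a cubic energy, global existence for small data in $H^s\times H^{s-1}$, $s>5/2$, can also be deduced by applying the theorem of Wang \cite{Wang} in dimension five to \eqref{cubic}. That argument covers neither the scale-invariant condition nor a general $W$, for which $c$ depends on $p=r\partial_rb$.
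\end{rem}

\begin{rem}
In Theorem \ref{thm2}, uniqueness is asserted only among limits of smooth solutions. In Theorem \ref{thm3}{\rm(iii)} we show that the solution leaves a fixed small ball or breaks down, and we do not decide whether a singularity forms.
\end{rem}

\section{Preliminaries}
We first express the data through one function on the line. We then derive the transport equation for a corrected version of this function, and prove an estimate for a class of systems containing that equation.

\subsection{Averaging formulas}
The \emph{profile} of a radial pair $(u,\partial_tu)$ is
\begin{align*}
G=A+B+\theta=r\partial_t\theta+\partial_r(r\theta).
\end{align*}
For the linear equation, $(\partial_t-\partial_r)G=0$ and $G(t,0)=\nabla\cdot u(t,0)$. By the next lemma, $\|\bu\|_\cL$ is therefore comparable to the supremum of $|\partial u|$ over space-time for the free solution.

\begin{Lemma}\label{average}
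We have $A=(G-\bar G)/2$, $B=(G+\bar G)/2-\theta$, and
\begin{align}\label{kernels}
(b,p,v)(r)=\frac14\int_{-1}^1\big(1-\varsigma^2,\ 3\varsigma^2-1,\ 2\varsigma\big)G(\varsigma r)\,d\varsigma.
\end{align}
Conversely, every smooth $G$ is the profile of the smooth pair $(bx,v\omega)$ defined by \eqref{kernels}. Moreover,
\begin{gather}
\|G\|_{L^\infty}\simeq\|u[t]\|_{\cL},\qquad\|G\|_{\dot H^{s-2}(\R)}\simeq\|u[t]\|_{\dot\cH^s},\qquad\|G\|_{\dot B^{1/2}_{2,q}(\R)}\simeq\|u[t]\|_{\cB_q},\label{equiv}\\
|x|\,|\nabla\partial u(t,x)|\lesssim\osc_{[-|x|,|x|]}G.\label{second}
\end{gather}
\end{Lemma}
\begin{proof}
The even part of $G$ is $\partial_r(r\theta)$, the odd part is $A=r^{-1}\partial_r(r^2v)$, and $r^2\theta=\partial_r(r^3b)$. Integrating from $r=0$ gives \eqref{kernels} and its converse. A constant profile has $A=B=p=v=0$, and $|x||\nabla\partial u|\lesssim|A|+|B|+|V|$. This proves \eqref{second} and the first equivalence in \eqref{equiv}.

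For radial scalar functions, $f\mapsto rf$ is a multiple of an isometry from $L^2(\R^3)$ to the odd functions in $L^2(\R)$, and it commutes with even functions of the frequency modulus. Since $u$ and $\partial_tu$ are curl-free, the other two equivalences follow by applying this to $\theta$ and $\partial_t\theta$.
\end{proof}

\subsection{Null condition and a normal form}
Set
\begin{align*}
L=\partial_t-c\partial_r,\qquad\uL=\partial_t+c\partial_r,\qquad R=A+cB,\qquad S=A-cB=-\bar R,\qquad\rho_\pm=v\pm cp.
\end{align*}
By a characteristic we mean an integral curve $r=X(t,y)$ of $L$ with $X(0,y)=y$. It is incoming while $r>0$, and it represents the reflected outgoing ray once $r<0$. We call $y$ its label and put $J=\partial_yX$, which we also regard as a function of $(t,r)$.

From \eqref{system} we obtain
\begin{align}\label{LZ}
rLZ=(\rho_-,\ S-3\rho_-,\ 2cv+N-cS),\qquad r\uL Z=(\rho_+,\ R-3\rho_+,\ cR-2cv+N).
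\end{align}
We also have $\partial_tB=\partial_rA-A/r$ and $\partial_tA=r^{-1}\partial_r(r(c^2B+N))$. Hence
\begin{align*}
rLR=-cS+r(\uL c)B+\partial_r(rN).
\end{align*}
Substituting $B=(R-S)/2c$, and using \eqref{system} and \eqref{LZ}, we find
\begin{align}\label{LR}
rLR=-cS+\frac{K}{2c}(R-S)+N+(N_b-3N_p)p,\qquad K=c_pR+(c_b-3c_p)\rho_++N_p.
\end{align}
Thus every smooth function $\Psi$ of $\Xi=(R,b,p,v)$ satisfies $rL\Psi=\bP\Psi+S\,\bT\Psi$ along solutions, where
\begin{align*}
\bP&=\Big(\frac{KR}{2c}+N+(N_b-3N_p)p\Big)\partial_R+\rho_-(\partial_b-3\partial_p)+(2cv+N)\partial_v,\\
\bT&=-\Big(c+\frac K{2c}\Big)\partial_R+\partial_p-c\,\partial_v.
\end{align*}
Finally, $L\log J=-\partial_rc$ gives
\begin{align}\label{LJ}
rL\log J=-\frac{c_p}{2c}R-(c_b-3c_p)p+\frac{c_p}{2c}S.
\end{align}

\begin{proposition}\label{normal}
There are smooth functions $I$ and $\Phi$ of $\Xi$, defined near $0$, with $I=R+3b+p+O(|\Xi|^2)$ and $\Phi(0)=0$, such that along small solutions
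\begin{align}\label{nf}
rLI=\gamma(b)R^2q_1(\Xi)+Q_1(\Xi),\qquad rL(\log J-\Phi)=\gamma(b)R\,q_2(\Xi)+Q_1'(\Xi).
\end{align}
Here $q_1,q_2,Q_1,Q_1'$ are smooth, and $Q_1,Q_1'$ vanish to second order on $\Pi=\{V=0\}$.
\end{proposition}
\begin{proof}
Let $\gamma_0(b)=\gamma(b)/(4c(b,0)^2)$, which is the value of $c_p/2c$ on $\Pi$. The field $\bP'=\bP-\gamma_0(b)R^2\partial_R$ vanishes on $\Pi$. Write $\bP'=v\bP_1+p\bP_2+O(|V|^2)$, where the coefficients of $\bP_1,\bP_2$ depend only on $(R,b)$. At the origin,
\begin{align}\label{origin}
\bP_1=\partial_b-3\partial_p+2\partial_v,\qquad\bP_2=-\partial_b+3\partial_p,\qquad\bT=-\partial_R+\partial_p-\partial_v.
\end{align}
These three vectors and $\partial_R$ are linearly independent.

Let $f_1,f_2,\Psi_0$ be smooth, with $f_1=0$ on $\Pi$. We claim that there is a smooth $\Psi$ with
\begin{align*}
\bT\Psi=f_2,\qquad\bP'\Psi=f_1+O(|V|^2),\qquad\Psi(R,0,0,0)=\Psi_0(R).
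\end{align*}
On $\Pi$ we need
\begin{align}\label{three}
\bP_1\Psi=\partial_vf_1,\qquad\bP_2\Psi=\partial_pf_1,\qquad\bT\Psi=f_2.
\end{align}
By linear independence, \eqref{three} is equivalent to three formulas expressing $\Psi_b,\Psi_p,\Psi_v$ as affine functions of $\Psi_R$. The formula for $\Psi_b$ is a linear transport equation in the plane $\Pi$, which we solve with data $\Psi_0$ on $b=0$. The formula for $\Psi_v$ then determines a function $\Psi_1(R,b)$. Prescribe $\Psi=\Psi|_\Pi+v\Psi_1$ on $\{p=0\}$, and extend it by solving $\bT\Psi=f_2$. Since the $\partial_p$ component of $\bT$ is $1$, this is possible, and the formula for $\Psi_p$ holds as well. The claim follows, and along solutions
\begin{align*}
rL\Psi=\gamma_0(b)R^2\Psi_R+f_1+Sf_2+O(|V|^2).
\end{align*}

Let $I$ correspond to $f_1=f_2=0$ and $\Psi_0=R$. Its linear part is determined by \eqref{origin}. By \eqref{LJ} we can write $rL\log J=-\gamma_0(b)R+f_1+Sf_2$ with $f_1=0$ on $\Pi$. Let $\Phi$ correspond to these $f_1,f_2$ and to $\Psi_0=0$. Then \eqref{nf} holds.
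\end{proof}

We use the same letter for $I(\Xi(t,r))$. Since $R+3b+p=G+(c-1)B$, the difference $I-G$ is a smooth function of $(G,\bar G,Z)$ vanishing to second order at $0$. By \eqref{kernels} and Minkowski's inequality, the oscillation and the moduli of continuity of $Z$ are controlled by those of $G$. Consequently, if $\|G\|_{L^\infty}$ is small, then at each time and for $q=2,\infty$,
\begin{gather}
\|I\|_{L^\infty}\simeq\|G\|_{L^\infty},\qquad\osc_{[-l,l]}I\simeq\osc_{[-l,l]}G,\label{IG1}\\
\sup_{0<h'\leq h}\|I(\cdot+h')-I\|_{L^q}\simeq\sup_{0<h'\leq h}\|G(\cdot+h')-G\|_{L^q}.\label{IG2}
\end{gather}

\subsection{Transport bound}
Consider a system for vector-valued functions $U$ and $Z$ on $[0,T]\times\R$,
\begin{align}\label{abstract}
r\partial_rZ=F(U,\bar U,Z),\qquad r(\partial_t-c\partial_r)U=Q(U,\bar U,Z).
\end{align}
Here $V$ denotes a group of components of $Z$. We make the following assumptions.
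\begin{itemize}
\item[(H1)] $F$ is smooth, $F(0)=0$, and the eigenvalues of $\partial_ZF(0)$ are real and at most $-1$. If $E(k)$ is the small solution of $F(k,k,E(k))=0$, then the $V$ components of $E(k)$ vanish.
\item[(H2)] $Q=Q_1(U,\bar U,Z)+g(Z)Q_2(U,Z)$ with $Q_1,Q_2,g$ smooth. The function $Q_1$ vanishes to second order on $\{V=0\}$, and $Q_2$ vanishes to second order on $\{Z=E(U)\}$.
\item[(H3)] $c=c(t,r)$ is smooth, $1/2\leq c\leq2$, and the flow $X$ of $\partial_t-c\partial_r$ satisfies $1/2\leq\partial_yX\leq2$. Either $c\equiv1$, or $Q$ does not depend on $\bar U$.
\end{itemize}

The elastic equation has this form with $U=I$ and $g=\gamma(b)$. Indeed, we can solve for $R=\mathcal R(I,Z)$, and then $S=-\mathcal R(\bar I,b,p,-v)$. The second equation in \eqref{system} gives $F$, whose linearization is
\begin{align*}
\Big(p,\ \ \frac{I+\bar I}2-3b-4p,\ \ \frac{I-\bar I}2-2v\Big).
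\end{align*}
The eigenvalues are $-1,-2,-3$. The equilibrium $E(k)$ is given by $p=v=0$ and $\mathcal R(k,b,0,0)=0$, so (H1) holds. Proposition \ref{normal} gives (H2).

Let $(U,Z)$ be a smooth solution of \eqref{abstract} with $U$ compactly supported. For $q=2,\infty$ define
\begin{align*}
D(y,y')=\sup_{0\leq t\leq T}\big|U(t,X(t,y))-U(t,X(t,y'))\big|,\qquad m_q(h)=\sup_{0<h'\leq h}\|D(\cdot,\cdot+h')\|_{L^q}.
\end{align*}
The function $m_q$ is nondecreasing and $m_q(2h)\leq2m_q(h)$. Let $m_q^0$ be the same quantity for $T=0$. Put
\begin{gather*}
[U]_\sigma^2=\int_0^\infty h^{-2\sigma}m_2(h)^2\,\frac{dh}h,\qquad\langle U\rangle_\alpha=\sup_{h>0}h^{-\alpha}m_\infty(h),\\
\Theta(l)=\sup_{0\leq t\leq T,\ |r|=l}\big(|V|^2+|g(Z)|\,m_\infty(l)\big),\qquad\Lambda=\int_0^\infty\Theta(l)\,\frac{dl}l.
\end{gather*}
For $T=0$ and $0<\sigma,\alpha<1$, the first two are the usual norms of $\dot H^\sigma$ and $\dot C^\alpha$, up to equivalence.

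\begin{proposition}\label{transport}
Fix $0<\sigma,\alpha<1$. There is $\eps_1>0$ such that the following holds, with constants independent of $T$. If $\|U\|_{L^\infty}+\|Z\|_{L^\infty}\leq\eps_1$, then
\begin{gather}
|V(t,r)|\lesssim|r|^{-1/2}m_2(|r|),\qquad|Z-E(U)|(t,r)\lesssim m_\infty(|r|),\qquad\|Z\|_{L^\infty}\lesssim\|U\|_{L^\infty},\label{T1}\\
\|U(t,\cdot+h)-U(t,\cdot)\|_{L^q}\lesssim m_q(h).\label{T2}
\end{gather}
If also $\Lambda\leq\eps_1$, then
\begin{gather}
m_q(h)\leq2m_q^0(h)+C\int_0^\infty\min\Big(1,\frac hl\Big)m_\infty(l)\,m_q(l)\,\frac{dl}l,\label{T3}\\
[U]_\sigma\lesssim\|U(0)\|_{\dot H^\sigma},\qquad\langle U\rangle_\alpha\lesssim\|U(0)\|_{\dot C^\alpha},\qquad\|U\|_{L^\infty}+[U]_{1/2}\lesssim\|U(0)\|_{L^\infty\cap\dot H^{1/2}}.\label{T4}
\end{gather}
\end{proposition}
\begin{proof}
Choose a Euclidean norm in which the symmetric part of $\partial_ZF(0)$ is at most $-7/8$. For a small constant $k$, the first equation in \eqref{abstract} gives
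\begin{align*}
r\partial_r|Z-E(k)|\leq-\tfrac34|Z-E(k)|+C\big(|U-k|+|\bar U-k|\big).
\end{align*}
Integrate from $r=0$, where $Z$ is bounded, and use the Cauchy--Schwarz inequality. We obtain
\begin{align}\label{ode}
|Z(t,r)-E(k)|^2\lesssim\frac1{|r|}\int_{-|r|}^{|r|}|U(t,r')-k|^2\,dr'.
\end{align}
Taking $k=0$ gives the third estimate in \eqref{T1}. The labels of the points of $[-|r|,|r|]$ form an interval of length at most $4|r|$. Taking for $k$ the mean of $U(t,\cdot)$ over $[-|r|,|r|]$, we therefore get
\begin{align*}
|V|^2\lesssim|r|^{-2}\int_{|h|\leq4|r|}\|D(\cdot,\cdot+h)\|_{L^2}^2\,dh\lesssim|r|^{-1}m_2(|r|)^2.
\end{align*}

Next let $n(y,l)^2=l^{-1}\int_{|h|\leq8l}D(y,y+h)^2\,dh$. Then $\|n(\cdot,l)\|_{L^q}\lesssim m_q(l)$. Averaging the triangle inequality over an intermediate label gives
\begin{align}\label{Dn}
D(y,y')\lesssim n(y,l)+n(y',l)\qquad\text{if }|y-y'|\leq2l,
\end{align}
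and this implies \eqref{T2}. Suppose that $r=X(t,y)$ and $l/2\leq|r|\leq3l/2$. Taking $k=U(t,r)$ in \eqref{ode}, and using $F(U,U,E(U))=0$, we find at $(t,r)$ that
\begin{align}\label{point}
|V|+|Z-E(U)|\lesssim n(y,l),\qquad|r\partial_rZ|\lesssim m_\infty(l),\qquad|Q|\lesssim m_\infty(l)\,n(y,l).
\end{align}
This completes the proof of \eqref{T1}.

To prove \eqref{T3}, integrate the second equation in \eqref{abstract} along the characteristics with labels $y$ and $y'=y+h$. Values on the second one are marked by a prime. Let $l=|X(t,y)|$. Each value of $l$ is taken at most twice, and $dt\simeq|dl|$. The times with $l\leq4h$ have $|X'|\leq6h$, so by \eqref{point} they contribute at most
\begin{align*}
C\int_0^{6h}m_\infty(l)\big(n(y,l)+n(y',l)\big)\frac{dl}l
\end{align*}
to $D(y,y')$.

If $l>4h$, then $|X-X'|\leq2h<l/2$, and $|Z-Z'|\lesssim m_\infty(l)h/l$. By (H2), changing $(U,\bar U)$ to $(U',\bar U')$ at fixed $Z$ changes $Q$ by at most
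\begin{align*}
C\,\Theta(l)\big(D(y,y')+|\bar U-\bar U'|\big).
\end{align*}
The term $|\bar U-\bar U'|$ occurs only when $c\equiv1$. In that case it is at most $D(y-2X,y-2X-h)$, whose $L^q_y$ norm for fixed $X$ is at most $m_q(h)$. On the segment from $(U',\bar U',Z)$ to $(U',\bar U',Z')$, we have $|\partial_ZQ|\lesssim n(y,l)+n(y',l)$ by (H2), \eqref{Dn} and \eqref{point}. Hence
\begin{align*}
\Big|\frac QX-\frac{Q'}{X'}\Big|\lesssim\frac{\Theta(l)}l\big(D(y,y')+|\bar U-\bar U'|\big)+\frac h{l^2}\,m_\infty(l)\big(n(y,l)+n(y',l)\big).
\end{align*}
Integrate in $X$ and take the $L^q_y$ norm. The first term contributes $C\Lambda m_q(h)$, which is absorbed. This proves \eqref{T3}.

Now use $m_\infty\leq2\eps_1$ in \eqref{T3} and multiply by $h^{-\sigma}$. The resulting kernel $\min((l/h)^\sigma,(h/l)^{1-\sigma})$ is integrable against $dl/l$. Since $U$ is smooth and compactly supported, $[U]_\sigma$ is finite. Young's inequality on $L^2(dh/h)$ then gives the first estimate in \eqref{T4}, and also its case $\sigma=1/2$. The same argument on $L^\infty$ gives the second. Finally, by \eqref{T1},
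\begin{align*}
\|U\|_{L^\infty}&\leq\|U(0)\|_{L^\infty}+C\int_0^\infty\sup_{t,\,|r|=l}\big(|V|^2+|g|\,m_\infty(l)^2\big)\frac{dl}l\\
&\leq\|U(0)\|_{L^\infty}+C\Lambda^{1/2}[U]_{1/2}+C\Lambda\|U\|_{L^\infty},
\end{align*}
which gives the third.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
By time reversal it suffices to consider $t\geq0$. For small $\nabla u$, \eqref{elastic} is a symmetric hyperbolic system for $(\nabla u,\partial_tu)$. We use the standard local theory for such systems \cite{HKM,Majda}. Test data with small strain have a unique local smooth solution, which is radial, compactly supported in $x$, and smooth in any parameter on which the data depend smoothly. It can be continued as long as $\|\nabla u\|_{L^\infty}$ stays small and $\int\|\nabla\partial u\|_{L^\infty}dt$ stays finite.

\subsection{A priori estimates}
\begin{proposition}\label{apriori}
Let test data satisfy the hypotheses of Theorem \ref{thm1}. Then the smooth solution is global and satisfies \eqref{bounds}. Moreover,
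\begin{align}\label{ap}
\|I\|_{L^\infty}+\|Z\|_{L^\infty}+[I]_{1/2}\lesssim\|\bu\|_{\cD},\qquad\|\log J\|_{L^\infty}\lesssim\eps+\Lambda,\qquad\Lambda\lesssim\eps_0^2,
\end{align}
and $\Lambda\lesssim\eps^2$ if \eqref{strong} holds. If $s<3$, then $[I]_{s-2}\lesssim M$. If $s=3$, then $\|\nabla\partial u\|_{L^2_tL^\infty_x}\lesssim M+M^2$.
\end{proposition}
\begin{proof}
Let $\alpha=s-5/2$. We use Proposition \ref{transport} with the exponents $\alpha$ and $1/2$ in the H\"older estimate, and with $3/4$ and (if $s<3$) $s-2$ in the Sobolev estimate. Suppose that on $[0,T]$
\begin{align}\label{boot}
\|I\|_{L^\infty}+\|Z\|_{L^\infty}\leq\eps_1,\qquad\Lambda\leq\eps_1,\qquad1/2\leq J\leq2.
\end{align}
By \eqref{equiv}, \eqref{IG1}, \eqref{IG2}, \eqref{T1} and \eqref{T4}, the first estimate in \eqref{ap} holds and $\langle I\rangle_\alpha\lesssim M$. By \eqref{T1}, the term $|V|^2$ contributes at most $C[I]_{1/2}^2\lesssim\eps^2$ to $\Lambda$. Under \eqref{strong} there is no other term.

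In general, \eqref{null} gives $|\gamma(b)|\lesssim|b|$. The energy $\int(\frac12|\partial_tu|^2+W(\nabla u))\,dx$ is conserved, and $W(Y)\simeq|Y|^2$ by \eqref{W}. Hence $\|u[t]\|_{\dot\cH^1}\lesssim M$, and the radial Sobolev inequality gives $|b|\lesssim M|r|^{-3/2}$. Therefore
\begin{align*}
\Lambda\lesssim\eps^2+\int_0^\infty\min(\eps,Ml^{-3/2})\min(\eps,Ml^\alpha)\,\frac{dl}l\lesssim\eps^2\log(2+M/\eps).
\end{align*}
By \eqref{T1} we have $|R|\lesssim m_\infty(|r|)$. Integrating the second equation in \eqref{nf} then gives $|\log J|\lesssim\eps+\Lambda$. For small $\eps_0$ these bounds improve \eqref{boot}. The same computation verifies \eqref{boot} for $T=0$, and the quantities in \eqref{boot} are continuous in $T$. So all these estimates hold throughout the lifespan. If $s<3$, \eqref{T4} also gives $[I]_{s-2}\lesssim M$.

Let $M_3=\|\bu\|_{\cH^3}$, which is finite for test data. By \eqref{T4},
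\begin{align*}
m_\infty(l)\lesssim M_3\min(1,l^{1/2}),\qquad m_2(l)\lesssim M_3\,l^{3/4}.
\end{align*}
Inserting these bounds in \eqref{T3} gives $m_2(h)\lesssim(M_3+M_3^2)h$. By Fatou's lemma, the function $d(y)=\sup_t|\partial_y(I(t,X(t,y)))|$ satisfies $\|d\|_{L^2}\lesssim M_3+M_3^2$.

We now use the maximal function as in \cite{KM}. Let $y_*(t)$ be the label of the point $(t,0)$, so that $y_*'=c/J\simeq1$. By \eqref{second} and \eqref{IG1},
\begin{align*}
\|\nabla\partial u(t)\|_{L^\infty}\lesssim\sup_{l>0}\frac1l\int_{|y-y_*(t)|\leq2l}d(y)\,dy.
\end{align*}
The Hardy--Littlewood theorem gives $\|\nabla\partial u\|_{L^2_tL^\infty_x}\lesssim M_3+M_3^2$. Hence the solution is global. Finally, \eqref{bounds} follows from the bounds on $m_2$, together with \eqref{T2}, \eqref{IG2}, \eqref{equiv} and the conservation of energy.
\end{proof}

\subsection{Stability in the energy space}
\begin{Lemma}\label{kss}
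Let $5/2<s\leq3$. Let $u,\tilde u$ be radial solutions with $u[\cdot],\tilde u[\cdot]\in C([0,T];\cH^s)$ and norms at most $M$. If $\|\nabla u\|_{L^\infty}+\|\nabla\tilde u\|_{L^\infty}$ is small, depending on $s$, then
\begin{align*}
\sup_{0\leq t\leq T}\|u[t]-\tilde u[t]\|_{\dot\cH^1}\leq C(M,T)\,\|u[0]-\tilde u[0]\|_{\dot\cH^1}.
\end{align*}
\end{Lemma}
\begin{proof}
The difference $e=u-\tilde u$ is curl-free. It therefore satisfies $\partial_t^2e-\Delta e=\nabla\cdot(\mathbf h\nabla e)$, where
\begin{align*}
\mathbf h=\int_0^1\big(D^2W(\nabla\tilde u+\vartheta\nabla e)-D^2W(0)\big)\,d\vartheta
\end{align*}
is small and symmetric. With $\alpha=s-5/2$, \eqref{equiv} and \eqref{second} give $|\partial\mathbf h|\lesssim M\min(1,|x|^\alpha)/|x|$.

We use the multiplier of \cite{HWY}, as in \cite[Section 2]{HZ1}. Let $\beta=\alpha/2$, and let $f=(r/(1+r))^\beta$ with $r=|x|$. Multiply the equation by $f\partial_re+fe/r$ and integrate by parts. The wave operator produces the nonnegative bulk term
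\begin{align*}
\frac{f'}2\big(|\partial_te|^2+|\partial_re|^2\big)+\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla e|^2-|\partial_re|^2\big)-\frac{f''}{2r}|e|^2.
\end{align*}
For $r\leq1$ it dominates a multiple of $r^{\beta-1}\mathcal N$, where $\mathcal N=|\nabla e|^2+r^{-2}|e|^2$. The perturbation produces a bulk term $O((|\nabla\mathbf h|+f|\mathbf h|/r)\mathcal N)$. Adding the energy identity and using Hardy's inequality, we obtain on any interval $[0,T']$
\begin{align*}
\sup_t\|\partial e\|_{L^2}^2+\iint_{r\leq1}r^{\beta-1}\mathcal N\lesssim\|\partial e(0)\|_{L^2}^2+\iint\Big(|\partial\mathbf h|+\frac fr|\mathbf h|\Big)\mathcal N.
\end{align*}
Choose $l$ so that $Ml^{\alpha-\beta}$ is small. The part $r\leq l$ of the last integral is then absorbed on the left. The rest is at most $C(M)T'\sup_t\|\partial e\|_{L^2}^2$, which is absorbed when $T'$ is small. Iteration finishes the proof.
\end{proof}

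\subsection{Stability in the critical space}
Assume \eqref{strong}, and consider a solution given by Proposition \ref{apriori} with $s=3$. Let $\xi(t,r)$ be the label of the point $(t,r)$, and set
\begin{align*}
\tau=(\xi+\bar\xi)/2,\qquad z=(\xi-\bar\xi)/2,\qquad\zeta=r/z.
\end{align*}
From $\partial_r\xi=1/J$ and $\partial_t\xi=c/J$ we get
\begin{align}\label{coord}
\partial_\tau-\partial_z=\frac{\bar J}cL,\qquad\partial_\tau+\partial_z=\frac Jc\uL.
\end{align}
The differential of $(t,r)\mapsto(\tau,z)$ is the identity up to $O(\eps)$. Hence this map is a uniformly bi-Lipschitz diffeomorphism of the upper half-plane. It is the identity on $t=0$ and it commutes with reflection. The function $\zeta$ is smooth, and $\zeta=1+O(\eps)$.

Regard $U=(I,\log J-\Phi)$ and $\tilde Z=(Z,\zeta-1)$ as functions of $(\tau,z)$. Then $J$ and $\bar J$ are smooth functions of $(U,\bar U,Z)$. By \eqref{nf} and \eqref{coord},
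\begin{gather*}
z\partial_zZ=\frac1\zeta\Big(\frac{J-\bar J}{2c}\,r\partial_tZ+\frac{J+\bar J}2\,r\partial_rZ\Big),\qquad z\partial_z\zeta=\frac{J+\bar J}2-\zeta,\\
z(\partial_\tau-\partial_z)U=\frac{\bar J}{c\,\zeta}\,(Q_1,Q_1').
\end{gather*}
Here $r\partial_tZ$ and $r\partial_rZ$ are the functions of $(I,\bar I,Z)$ given by \eqref{system}. This is a system of the form \eqref{abstract} with speed $1$ and $g=0$, and it is the same system for all solutions. Its linearization in $\tilde Z$ is block triangular with eigenvalues $-1,-2,-3,-1$. Its equilibria are those of Section 2.3, together with $\zeta=J$. Thus (H1)--(H3) hold.

On each strip $0\leq\tau\leq T$ the function $U$ is compactly supported. Proposition \ref{apriori} and \eqref{T1}, with $|z|\simeq|r|$, give $\|U\|_{L^\infty}+\|\tilde Z\|_{L^\infty}\lesssim\eps$ and $\Lambda\lesssim\eps^2$ in the new coordinates. By \eqref{T4}, also $[U]_{1/2}\lesssim\eps$.

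\begin{proposition}\label{lipschitz}
Assume \eqref{strong}. If $\bu^0,\bu^1$ are test data that are small in $\cD$, then as functions of $(\tau,z)$,
\begin{align*}
\|U^1-U^0\|_{L^\infty}+\|\tilde Z^1-\tilde Z^0\|_{L^\infty}\lesssim\|\bu^1-\bu^0\|_{\cD}.
\end{align*}
\end{proposition}
\begin{proof}
Consider the solutions with data $\bu^0+\vartheta(\bu^1-\bu^0)$, $0\leq\vartheta\leq1$. Let a dot denote $\partial_\vartheta$ at fixed $(\tau,z)$, and work on a strip $0\leq\tau\leq T$. The function $\dot{\tilde Z}$ solves a linear equation in $z$, and the argument for \eqref{ode} gives $\|\dot{\tilde Z}\|_{L^\infty}\lesssim\|\dot U\|_{L^\infty}$.

For any constant $\mu>0$, the pair $\mathbf U=(U,\mu\dot U)$, $\mathbf Z=(\tilde Z,\mu\dot{\tilde Z})$ solves the system formed by \eqref{abstract} and its linearization. This system does not depend on $\mu$. It again satisfies (H1)--(H3), with $g=0$ and with $(V,\mu\dot V)$ in place of $V$. Indeed, the matrix in (H1) consists of two copies of the previous one. The equilibria are $(E(k),dE(k)\dot k)$. The linearization of $Q$ is $O(|V||\dot V|+|V|^2)$.

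Fix a small constant $\eps_2$, and let $\eps\ll\eps_2$. If $\dot U\not\equiv0$, choose $\mu$ so that $\mu(\|\dot U\|_{L^\infty}+[\dot U]_{1/2})=\eps_2$. Then $\mathbf U$ and $\mathbf Z$ are $O(\eps_2)$, and \eqref{T1} gives $\Lambda\lesssim\eps_2^2$ for the enlarged system. By \eqref{T4},
\begin{align*}
\eps_2\lesssim\eps+\mu\|\dot U(0)\|_{L^\infty\cap\dot H^{1/2}}.
\end{align*}
Absorbing $\eps$ and dividing by $\mu$, we get $\|\dot U\|_{L^\infty}\lesssim\|\dot U(0)\|_{L^\infty\cap\dot H^{1/2}}$, uniformly in $T$.

Initially, $U=(I,-\Phi)$ is a smooth function of $(G,\bar G,Z)$. The space $L^\infty\cap\dot H^{1/2}(\R)$ is an algebra, and the averages \eqref{kernels} are bounded on it. Hence $\|\dot U(0)\|_{L^\infty\cap\dot H^{1/2}}\lesssim\|\bu^1-\bu^0\|_{\cD}$. It remains to integrate in $\vartheta$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
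Approximate $\bu$ in $\cH^s$ by test data. After halving $\eps_0$, Proposition \ref{apriori} applies to the approximations. By Lemma \ref{kss} and interpolation, their solutions converge in $C([0,T];\cH^{s'})$ for all $T$ and all $1\leq s'<s$. The limit $u$ is a solution and satisfies \eqref{bounds}.

We check continuity in $\cH^s$. If $s<3$, then \eqref{T2}, \eqref{IG2} and Fatou's lemma give
\begin{align*}
\int_0^\infty h^{-2(s-2)}\sup_t\|G(t,\cdot+h)-G(t,\cdot)\|_{L^2}^2\,\frac{dh}h<\infty.
\end{align*}
Since $G\in C_tL^2$, dominated convergence shows that $G\in C_t\dot H^{s-2}$. If $s=3$, then $\nabla\partial u\in L^2_tL^\infty_x$. Each component of $\nabla^2u$ therefore solves a linear equation with principal part $\partial_t^2-\nabla\cdot(D^2W(\nabla u)\nabla)$, coefficients in $L^1_{\rm loc}W^{1,\infty}$ and source in $L^1_{\rm loc}L^2$. The linear energy theory gives the continuity.

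Finally, let $\tilde u$ be another radial solution in the same class, with the same data. The set of times at which $\tilde u[t]=u[t]$ is closed. It is open by Lemma \ref{kss}, because $\nabla\tilde u$ is small near such a time. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Test data that are small in $\cD$ have global smooth solutions by Proposition \ref{apriori}. By Proposition \ref{lipschitz}, the map $\bu\mapsto(U,\tilde Z)$ extends to a Lipschitz map from a ball of $\cD$ into the bounded continuous functions of $(\tau,z)$. The physical coordinates are recovered from
\begin{align*}
r=\zeta z,\qquad t=\int_0^\tau\frac{J+\bar J}{2c}\,d\tau'.
\end{align*}
If the data converge in $\cD$, these maps converge locally uniformly. They are uniformly bi-Lipschitz, so their inverses converge locally uniformly as well. Hence $I$ and $Z$, and with them $A$ and $B$, converge locally uniformly in $(t,r)$. This is the stated convergence of $\partial u$ and $|x|\nabla\partial u$. Limits of smooth solutions in this sense solve \eqref{elastic} and have the stated regularity. The bound in $\cD$ passes to the limit by Fatou's lemma.
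\end{proof}

\section{Proof of Theorem \ref{thm3}}
By scaling, it suffices in parts (i) and (iii) to work on a fixed time interval. Shrinking a solution preserves the critical norms and decreases the norm of $\dot\cH^1$.

\subsection{Shock formation near a dilation}
We prove (i). Choose a small $\lambda$ with $\gamma(\lambda)\neq0$, and a small $a$ with $a\gamma(\lambda)>0$. Put $c_\lambda=c(\lambda,0)$. Fix $\chi\in C_0^\infty(0,1)$ and $s_0$ with $\chi'''(s_0)=1$. Fix a radial cutoff $\varphi$ equal to $1$ for $|x|\leq5$.

We take as data the sum of $(\lambda x\varphi,0)$ and the pair with profile $a\chi'''((r-1)/\ell)$, where $\ell\to0$. The kernels in \eqref{kernels} are polynomials of degree at most two. Hence the second pair is supported in $1\leq|x|\leq1+\ell$ and has $Z=O(\ell)$. By \eqref{equiv}, the norms of the data in $\dot\cH^1$ and $\cB_1$ are $O(|\lambda|+|a|)$, uniformly in $\ell$.

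Define $r_1$ by $\log(1/r_1)=10/(a\gamma(\lambda))$, and let $T=(1-r_1)/c_\lambda<2$. Suppose that a smooth solution exists on $[0,2]$. By finite speed of propagation, $u=\lambda x$ for $|x|\leq1-c_\lambda t$. Consider the region
\begin{align*}
\mathcal T=\{0\leq t\leq T,\ \ 1-c_\lambda t\leq r\leq5-2t\}.
\end{align*}
The functions $\varrho_\pm=v\pm\int_0^pc(b,p')\,dp'$ satisfy $|\varrho_+|+|\varrho_-|\simeq|V|$. By \eqref{LZ}, the quantities $rL\varrho_+$, $r\uL\varrho_-$ and $rLb$ are all $O(|V|)$, independently of $R$ and $S$. Gronwall's inequality and continuity therefore give $Z=(\lambda,0,0)+O(\ell)$ in $\mathcal T$. Here and below the constants may depend on $r_1$.

The $\partial_R$ component of $\bT$ is affine in $R$, and its other components do not depend on $R$. So the solution of $\bT\tilde R=0$ with $\tilde R=R$ on $\{p=0\}$ is defined for all $R\in\R$. It has the form $\tilde R=a_1(Z)R+a_0(Z)$, with $a_1=1+O(p)$ and $a_0=O(p)$. In $\mathcal T$ it satisfies
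\begin{align*}
rL\tilde R=\bP\tilde R=\frac{\gamma(\lambda)}{4c_\lambda^2}\tilde R^2+O(\ell)(1+\tilde R^2).
\end{align*}
Follow the characteristic with label $1+s_0\ell$. It stays in $\mathcal T$, it starts with $\tilde R=\frac12(1+c_\lambda)a+O(\ell)$, and along it $\int_0^Tdt/r\to c_\lambda^{-1}\log(1/r_1)$. For small $\lambda$ and $\ell$, the Riccati equation blows up before $\int dt/r$ reaches $5/(a\gamma(\lambda))$, hence before time $T$. This contradiction proves (i).

\subsection{Loss of hyperbolicity}
We prove (ii). With $\varphi$ as above, let
\begin{align*}
u_0=-\frac{2}{\kappa n}\sum_{j=1}^nx\,\varphi(2^jx),\qquad u_1=0.
\end{align*}
The summands are critical rescalings of one test function, so they are almost orthogonal in $\dot H^{5/2}$. Thus $\|\bu\|_{\cH^{5/2}}\lesssim n^{-1/2}$.

Let $[0,r_0]$ be the largest interval on which $b(0,\cdot)$ is constant. On it $1+\kappa b=-1$. If a smooth solution existed on $[0,T]$, its even extension in $t$ would be a $C^{2,1}$ solution of \eqref{cubic} near $(0,r_0)$. There the equation is elliptic, with analytic nonlinearity. Such solutions are real analytic \cite{Morrey}. But $b(0,\cdot)$ is not analytic at $r_0$. This proves (ii).

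\subsection{Amplification along an incoming ray}
We turn to (iii). Each dyadic scale that is active along an incoming ray amplifies finer waves on that ray. The effect resembles the blue-shift in \cite{Chr2}, and we shall accumulate it over many scales.

Throughout, $W$ is a cubic energy as in (ii), and all solutions satisfy $\|G\|_{L^\infty}\leq\eps_*$ for a small fixed $\eps_*$. By \eqref{equiv}, this is equivalent to the bound in (iii), up to a constant. By \eqref{cubic}, $K=\kappa(2\rho_+-\rho_-)/2c$ does not depend on $R$. Thus $\bT$ is independent of $R$, and $\bP$ involves $R$ only through an affine $\partial_R$ component. Each step in the construction of $I$ then preserves affine dependence on $R$. Consequently $rLI=Q(I,Z)$ is affine in $I$, with a slope $Q_I(Z)=O(|V|^2)$.

\begin{Lemma}\label{sign}
There is $c_0>0$ such that on every segment of a characteristic in $r>0$,
\begin{align*}
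\int Q_I\,\frac{dt}r\geq c_0\int|V|^2\,\frac{dt}r-C\eps_*.
\end{align*}
\end{Lemma}
\begin{proof}
Differentiating the identity $(\bP+S\bT)I=Q$ in $R$ gives $Q_I=K/2c+rL\log I_R$. The last term integrates to $O(\eps_*)$. Let a prime denote $(r/c)L$, and set $k_\pm=\kappa\rho_\pm/c^3$. Then $K/2c^2=(2k_+-k_-)/4$. From \eqref{LZ} and \eqref{cubic},
\begin{align*}
(\log c)'=\tfrac12k_-,\qquad k_+'=k_+-2k_-+\tfrac18(k_+^2-k_-^2)-\tfrac32k_+k_-.
\end{align*}
In particular $(k_+^2)'=2k_+^2-4k_+k_-+O(|V|^3)$. Combining these identities yields
\begin{align*}
2k_+-k_-=\big(2k_+-\tfrac34k_+^2+6\log c\big)'+\tfrac54k_+^2+\tfrac14k_-^2+O(|V|^3).
\end{align*}
Since $\kappa\neq0$, the quadratic form is comparable to $|V|^2$. Integrating against $c\,dt/r$ proves the lemma.
\end{proof}

Fix $\chi\in C_0^\infty(0,1)$ with $\chi\geq0$ and $\max\chi=1$. Let $u$ be a smooth solution on $[0,3]$. Let $\Gamma$ be its characteristic with label $y_0\in[1,2]$, followed until it reaches the axis. Put
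\begin{align*}
\cF=\int_\Gamma|V|^2\,\frac{dt}r,\qquad\mu=\exp\int_\Gamma Q_I\,\frac{dt}r.
\end{align*}
By Lemma \ref{sign}, $\mu\geq\frac12e^{c_0\cF}$.

\begin{Lemma}\label{pulse}
Suppose that for every small $\ell$ there is a smooth solution $\hat u$ on $[0,3]$ with $\|\hat G\|_{L^\infty}\leq\eps_*$, whose initial profile on $[-3,3]$ is $G(0,r)+\delta\chi((r-y_0)/\ell)$. Let $\hat\cF$ be the quantity $\cF$ for $\hat u$ and its characteristic $\hat\Gamma$ with label $y_0+\ell$. Then
\begin{align*}
\mu\delta\leq C\eps_*,\qquad\liminf_{\ell\to0}\hat\cF\geq\cF+c_1\mu^2\delta^2,
\end{align*}
where $C,c_1>0$ do not depend on $u$, $y_0$ or $\delta$.
\end{Lemma}
\begin{proof}
We write $C_u$ for constants that may depend on $u$, and $o(1)$ refers to $\ell\to0$. Let $\Gamma$ be given by $r=r(t)$, $0\leq t\leq t_0$, and denote values on it by $I_\Gamma,Z_\Gamma,V_\Gamma$. Let $k=I(t_0,0)$. By smoothness,
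\begin{align}\label{onGamma}
|I_\Gamma-k|+|Z_\Gamma-E(k)|\leq C_u\,r(t).
\end{align}
By finite speed of propagation, $\hat u=u$ for $|x|\leq r(t)$. We study $\hat u$ in the strip between $\Gamma$ and $\hat\Gamma$, whose width at time $t$ we write as $\nu(t)r(t)$.

Since $|r\partial_r\hat Z|\lesssim\eps_*$, in the strip we have
\begin{align}\label{crude}
|\hat Z-Z_\Gamma|\lesssim\eps_*\nu,\qquad\frac d{dt}\log\nu=\frac{1+O(\eps_*)}{r(t)}.
\end{align}
Thus $\nu$ increases from $\ell/y_0$ to $\infty$, and $dt/r\simeq d\nu/\nu$. For each fixed $t<t_0$ we have $\nu(t)=o(1)$. We consider only times with $\nu\leq1$. Since $L\log J=-c_bp/r$, \eqref{crude} shows that $\log\hat J$ varies by $O(\eps_*)$ across the strip. Hence $\hat J\simeq\nu r/\ell$ there.

Let $f=\hat I-I_\Gamma$, and let $f_*\lesssim\eps_*$ be the supremum of $|f|$ over this part of the strip. From a point of the strip with $t\geq t_0/2$, follow the integral curve of $\uL$ backwards. It reaches $\Gamma$ after a time $O(\nu r)$. By \eqref{LZ}, $r\uL\hat Z$ is a smooth function of $(\hat I,\hat Z)$ vanishing at $(k,E(k))$. Gronwall's inequality and \eqref{onGamma} give
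\begin{align}\label{refined}
|\hat Z-E(k)|\leq C_u\,r+C\nu f_*.
\end{align}
Combining this with \eqref{crude}, which suffices for $t\leq t_0/2$, we get $|\hat Z-Z_\Gamma|^2\leq C_ur\nu+C\nu^2f_*^2$ throughout.

Recall that $Q$ is affine in $I$ and vanishes to second order at $V=0$. Along the characteristics of the strip, therefore,
\begin{align*}
\Big|\frac{df}{dt}-\frac{Q_I(Z_\Gamma)}rf\Big|\lesssim\frac1r\Big(|V_\Gamma||\hat Z-Z_\Gamma|+|\hat Z-Z_\Gamma|^2+|V_\Gamma|^2\nu\Big)\leq C_u\nu+\frac{C\nu^2f_*^2}r.
\end{align*}
The integrating factor $\mu(t)=\exp\int_0^tQ_I(Z_\Gamma)\,dt'/r$ is bounded above and below by constants depending on $u$, and it tends to $\mu$ as $t\to t_0$. By Lemma \ref{sign}, $\mu(t)\leq2\mu$.

We have $\int\nu\,dt=o(1)$ by dominated convergence. For the other error term, choose $t_1<t_0$ so that $\mu(t)$ varies by a factor at most $2$ on $[t_1,t_0]$. The times before $t_1$ contribute $o(1)$, and the later times contribute $O(f_*^2)$. Initially $f=(1+O(\eps_*))\delta\chi+o(1)$, where $\chi$ is evaluated at $(y-y_0)/\ell$ and $y$ is the label. We conclude that
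\begin{align}\label{f}
f=(1+O(\eps_*))\,\mu(t)\,\delta\chi+O(f_*^2)+o(1).
\end{align}
Taking the supremum gives $f_*\leq4\mu\delta+o(1)$. Evaluating at $\nu=1$ and $\chi=1$ gives $\mu\delta\lesssim f_*+o(1)$. This proves the first assertion.

Now let $\nu_0$ be a small constant, and consider the times with $\nu_0\leq\nu\leq2\nu_0$. For them $r=o(1)$ and $\mu(t)=\mu+o(1)$. Follow the integral curve of $\uL$ from $\Gamma$ to $\hat\Gamma$. On it, \eqref{LZ}, \eqref{refined} and \eqref{f} give
\begin{align*}
r\uL\hat v=\hat c\,\mathcal R(\hat I,\hat Z)+O(\nu_0f_*)+o(1)\geq\tfrac12\mu\delta\chi-C(\nu_0+\eps_*)\mu\delta-o(1).
\end{align*}
The label changes along this curve at the rate $2\hat c/\hat J$, so $dt/r\simeq\nu_0\,dy/\ell$. Also $\hat v=o(1)$ on $\Gamma$. If $\nu_0$ and $\eps_*$ are small, depending only on $\chi$ and $W$, it follows that $\hat v\gtrsim\nu_0\mu\delta$ on $\hat\Gamma$.

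These times have measure comparable to $1$ with respect to $dt/r$. They therefore contribute at least $c_1\mu^2\delta^2$ to $\hat\cF$. For any fixed $t_1<t_0$, they lie after $t_1$ when $\ell$ is small. By \eqref{crude}, the contribution of $[0,t_1]$ to $\hat\cF$ converges to its contribution to $\cF$. Letting $t_1\to t_0$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(iii)}]
Consider profiles
\begin{align*}
G_0=\delta\sum_{i=1}^n\chi\Big(\frac{r-y_i}{\ell_i}\Big),\qquad y_1=1,\quad y_{i+1}=y_i+\ell_i,\quad\ell_1\leq\tfrac12,\quad\ell_{i+1}\leq\tfrac12\ell_i,
\end{align*}
with $n\leq C_*\delta^{-2}$, where $C_*$ is chosen below. Multiply the corresponding radial pair by a fixed cutoff equal to $1$ for $|x|\leq3$ and supported in $|x|\leq4$. This gives test data. By \eqref{kernels}, the cutoff changes the profile only in $3\leq|r|\leq4$, and by $O(\delta)$ in every $C^j$.

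The pulses have disjoint supports, so $\|\bu\|_\cL\lesssim\delta$. The $i$-th pulse contributes $O(\delta\min(2^j\ell_i,(2^j\ell_i)^{-1}))$ to the $j$-th dyadic term of the $\dot B^{1/2}_{2,q}$ norm. Since the $\ell_i$ are lacunary,
\begin{align*}
\|\bu\|_{\cB_q}\lesssim\delta n^{1/q}\lesssim\delta^{1-2/q}.
\end{align*}

Suppose that all these data have smooth solutions on $[0,3]$ with $\|G\|_{L^\infty}\leq\eps_*$. Let $\cF_i$ and $\mu_i$ refer to the solution with the first $i-1$ pulses and to the label $y_i$. Thus $\cF_1=0$. By Lemma \ref{pulse}, we can choose $\ell_1,\ell_2,\dots$ successively so small that
\begin{align*}
\cF_{i+1}\geq\cF_i+\tfrac12c_1\mu_i^2\delta^2,\qquad\tfrac12e^{c_0\cF_i}\leq\mu_i\leq C\eps_*/\delta.
\end{align*}
Put $z_i=e^{-2c_0\cF_i}$ and $c_3=c_0c_1/4$. Then $z_{i+1}\leq z_i\exp(-c_3\delta^2/z_i)$. Moreover $c_3\delta^2/z_i\leq C\eps_*^2\leq1$, and so
\begin{align*}
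0<z_{i+1}\leq z_i-\tfrac12c_3\delta^2,\qquad z_1=1.
\end{align*}
This is impossible once $i\geq2/(c_3\delta^2)$. Taking $C_*=3/c_3$, we conclude that for small $\delta$ one of the above data has no such solution. Rescaling $[0,3]$ to $[0,\delta]$ completes the proof.
\end{proof}

\end{document}
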